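\documentclass[aps,pre]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\he}{{\tilde h}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\mm}{\mathbf m}
\newcommand{\ee}{\mathbf e}
\newcommand{\KB}{\mathsf K}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\begin{document}

\title{Ballistic transport in resonant quantum kicked rotors
at any ratio of period to localization length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At rational values $\he/4\pi=p/q$ of Planck's constant, the energy of a
quantum kicked rotor grows as $\eta t^2$. Tian and Altland mapped this
problem onto a nonlinear $\sigma$-model on an Aharonov--Bohm ring. In the
zero-mode approximation, which requires $q$ to be much smaller than the
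localization length $\xi$, they found $\eta=D/q$, with $D$ the diffusion
constant. We treat the long-time limit of their model for all $q/\xi$, with
and without time reversal symmetry. (The model describes rotors without
inversion symmetry.) The entire distribution of ballistic velocities, and
hence $\eta$, is expressed exactly through the heat trace of a matrix
Schr\"odinger operator, and the mean speed is obtained in closed form. With
time reversal symmetry, $\eta\simeq(D/q)(1-\sqrt{\pi q/32\xi})$ for
$q\ll\xi$. For $q\gg\xi$ we find
$\eta\propto(q/\xi)^{7/6}\exp[-q/4\xi-\frac32(2\pi^2q/\xi)^{1/3}]$ and
determine the constant of proportionality.
\end{abstract}

\maketitle

\section{Introduction}

The quantum kicked rotor (QKR) shows two opposite kinds of long-time
behavior. For generic values of the effective Planck's constant $\he$,
interference stops the classical diffusion in angular momentum, as it does in
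a disordered wire \cite{Casati79,Fishman82}. For $\he=4\pi p/q$ the dynamics
is periodic in angular momentum, Bloch bands form, and the energy grows as
$E(t)\simeq\eta t^2$ \cite{IS,Guarneri09}. The two effects compete when the
period $q$ reaches the localization length $\xi$. This paper determines how
ballistic motion dies out as $q/\xi$ increases.

Building on Ref.~\cite{AZ}, Tian and Altland (TA) \cite{TA} derived a
supersymmetric $\sigma$-model on a ring which contains both effects. They
solved it by keeping only the spatially constant mode, with results that agree
with Refs.~\cite{Taniguchi93,WD}. For $q>\xi$ they gave an exponential
estimate of the band velocities and left $\eta$ undetermined. Fang, Tian and
Wang \cite{FTW} extended the zero-mode solution to a larger class of rotors
and identified the role of inversion symmetry, again for $q\ll\xi$. To our
knowledge, the suppression of $\eta$ at larger $q$ has been described only by
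estimates and numerical data \cite{Izrailev90,Sokolov00,Benenti26}.

Several neighboring problems have been solved, and we draw on them. Velocity
distributions can be extracted from a scaling limit of parametric correlation
functions \cite{KZ}. They are known in the zero-dimensional
orthogonal--unitary crossover \cite{THSA}, and in localized wires for a
\emph{random} perturbation \cite{FM}, which probes the inverse participation
ratio and not transport around a ring. The mean number of propagating Bloch
modes is known to leading order for a metallic cell \cite{Faure}. The
single-channel ring was treated non-perturbatively by Dorokhov
\cite{Dorokhov}, and by Kolokolov \cite{Kolokolov} with a Liouville-type path
integral. To our recollection, a cube-root term in the exponent already occurs
in Dorokhov's analysis, and we claim no priority for that form. The
$\sigma$-model of an \emph{open} wire was solved by harmonic analysis in
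Ref.~\cite{Z92}. The horospherical coordinates used below adapt those of
Ref.~\cite{SZ}. What is new here is the solution of the ballistic limit of the
$\sigma$-model on the ring, with all inhomogeneous modes and Cooperons kept.

Our input is the action of TA, which describes the rotor for $K/\he\gg1$,
where $K$ is the kicking strength. The derivations are field theoretical. They
do not constitute mathematical theorems about an individual Floquet operator.

Section~\ref{sec:qual} states the results. Section~\ref{sec:fi} introduces the
functional integral, which Section~\ref{sec:ham} reduces to a Schr\"odinger
problem. That problem is analyzed in Section~\ref{sec:res}, and
Section~\ref{sec:con} concludes. Three calculations are given in the
appendices.

\section{Qualitative discussion}
\label{sec:qual}

\subsection{Symmetries}

We consider Floquet operators
\begin{equation}
\hat U=e^{-iH_0(\hat n)/2\he}\,e^{-iKV(\hat\theta)/\he}\,
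e^{-iH_0(\hat n)/2\he}
\end{equation}
which commute with the translation $n\to n+q$, where $q\gg\ell\equiv K/\he$.
An example is $H_0=\frac12\he^2(n^2+n^3)$ at $\he=4\pi p/q$. For
$V=\cos\theta$ the time reversal ${\rm T}_c$ ($t\to-t$, $\theta\to-\theta$) is
a symmetry. We call this the orthogonal case, and the case of broken
${\rm T}_c$ the unitary one. With $D$ the diffusion constant, we define
\begin{equation}
s=q/D,\qquad \xi=D/2\ \ \text{(orthogonal)},\qquad
\xi=D\ \ \text{(unitary)}.
\end{equation}

We assume that there is no symmetry which reflects $n$. As shown in
Ref.~\cite{FTW}, this is the situation which the action and the scaling
function of TA describe. An inversion symmetry, such as that of a purely
quadratic $H_0$, leads to a different field theory, which we do not treat.

\subsection{On resonance}

Let the initial angular momentum be averaged over a unit cell. At long times
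$n/t$ is then distributed like the velocity of the Bloch bands
$\epsilon_i(\theta)$,
\begin{equation}
\mathcal P(v)=\sum_{i=1}^q\int_0^{2\pi/q}\frac{d\theta}{2\pi}\,
\delta\big(v-\partial_\theta\epsilon_i\big).
\end{equation}
Averages over $\mathcal P$ are denoted by $\langle\cdot\rangle$, so that
$\eta=\frac12\langle v^2\rangle$. The Fourier transformed density correlation
function obeys
\begin{equation}
K_\omega(\phi)\simeq\Big\langle\frac1{-i\omega+i\phi v}\Big\rangle,
\qquad \omega,\phi\to0\ \text{at fixed ratio}.
\label{Klim}
\end{equation}
The zero-mode result of TA reads $\eta=1/s$.

\subsection{Summary of results}

Our main result determines the (even) function $\mathcal P$ for every $s$:
\begin{equation}
\big\langle|v|\,e^{-2sw/|v|}\big\rangle=2Z(w)\quad(w\ge0),\qquad
\eta=2s\int_0^\infty dw\,Z(w).
\label{main}
\end{equation}
Here $Z(w)$ is the heat trace (\ref{ZO}) in the orthogonal case and (\ref{ZU})
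in the unitary case. Three explicit laws follow.

\emph{Arbitrary $q/\xi$.} The mean speed is $\langle|v|\rangle=2Z(0)$, where
\begin{align}
Z_{\rm O}(0)&=\sqrt{\frac s\pi}\sum_{j=1}^\infty\int_{-1/2}^{1/2}\!dx\,
\Big\{e^{-s(j+x)^2}\big[2j-1+\erf(x\sqrt s)\big]
+e^{-sx^2}\erfc\big((j+x)\sqrt s\big)\Big\},\label{NO}\\
Z_{\rm U}(0)&=\sum_{j=1}^\infty\erfc\big((j-\tfrac12)\sqrt s\big).\label{NU}
\end{align}
The number $Z(0)$ is also the mean number of right-moving Bloch waves at a
given quasi-energy. For $q\gg\xi$ both expressions approach
$\erfc\sqrt{q/4\xi}$.

\emph{Metallic cell.} In the orthogonal case,
\begin{equation}
\eta=\frac Dq\Big[1-\frac{\sqrt{\pi s}}4+\mathcal O(s)\Big].
\label{metal}
\end{equation}
The correction is non-analytic in $q/\xi$ and is about ten percent at
$q=\xi/10$. It is absent in the unitary case.

\emph{Localized cell.} For $q\gg\xi$,
\begin{equation}
\eta=C\,\frac q\xi\,\sqrt{\frac{2\pi\Lambda}3}\,
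\exp\Big(-\frac q{4\xi}-\frac{3\Lambda}2\Big)
\big[1+\mathcal O(\Lambda^{-1})\big],\qquad
\Lambda=\Big(\frac{2\pi^2q}\xi\Big)^{1/3},
\label{loc}
\end{equation}
where, with $\gamma$ Euler's constant,
\begin{equation}
C_{\rm O}=64(1-e^{-2})e^{-3\gamma},\qquad C_{\rm U}=8(e^2-1)e^{-3\gamma}.
\label{const}
\end{equation}

Thus $\langle|v|\rangle$ and $\langle v^2\rangle$ decay at the same
exponential rate. No single velocity scale, such as the estimate
$e^{-q/8\xi}$ of TA, accounts for both: the energy is carried by rare bands
which are much faster. Moreover, $\eta$ is not proportional to the mean
conductance of the open cell, $(\xi/q)^{3/2}e^{-q/4\xi}$ \cite{Z92}. A band is
fast only if its intensity stays within a limited range all around the ring,
and the factor $e^{-3\Lambda/2}$ reflects this extra condition. The same kind
of optimization governs a random walker among traps \cite{BV}.

\section{Functional integral formulation}
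\label{sec:fi}

In the orthogonal case the action of TA is
\begin{equation}
S=\frac1{16}\int_0^qdn\,\str\Big(D\big(i\partial_nQ-[\hat\vartheta,Q]\big)^2
-2i\omega Q\sigma^3_{\rm AR}\Big),\qquad
q\hat\vartheta=\big(\Phi+a\,\sigma^3_{\rm AR}\big)\sigma^3_{\rm T}.
\label{action}
\end{equation}
Here $Q=g\sigma^3_{\rm AR}g^{-1}$, with $g\in{\rm OSp}(2,2|4)$, is Efetov's
$8\times8$ supermatrix \cite{Efetov}, and $\str=\tr_{\rm B}-\tr_{\rm F}$. The
labels AR and T refer to advanced--retarded and time reversal space. The two
Bloch angles enter through the flux $\Phi=q(\theta_++\theta_-)/2$ and through
$a=q\phi/2$, where $\phi=\theta_+-\theta_-$. Up to a numerical factor,
$K_\omega(\phi)$ is the average over $\Phi$ of
\begin{equation}
\frac1q\int_0^qdn_1dn_2\int DQ\;e^{-S}\,Q^{+-}(n_1)\,Q^{-+}(n_2).
\label{corr}
\end{equation}
The sources $Q^{\pm\mp}$ are boson--boson elements diagonal in T-space. In the
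unitary case $Q$ is restricted to commute with $\sigma^3_{\rm T}$.

We put $x=n/D\in[0,s]$ and gauge $\hat\vartheta$ away, so that $Q(s)$ is the
conjugate of $Q(0)$ by $e^{iq\hat\vartheta}$. For the bosons we use a real
basis of sums and differences of retarded and advanced components, and we place
the four fermionic components in the middle. Then $i\sigma^3_{\rm T}$ acts on
each bosonic block as the antisymmetric unit matrix $\epsilon$. We parameterize
$Q=NQ_0N^{-1}$, with
\begin{equation}
Q_0=\begin{pmatrix}0&0&A^{-1}\\0&\hat e&0\\A&0&0\end{pmatrix},\qquad
N=\exp\begin{pmatrix}0&\chi&b\epsilon\\0&0&\bar\chi\\0&0&0\end{pmatrix}.
\label{horo}
\end{equation}
The entries are the following.
\begin{itemize}
\item $A$ is a positive symmetric $2\times2$ matrix with eigenvalues
$e^{z\pm r}$. The matrix $\hat m=ie^zA^{-1}\epsilon$ squares to one. It
represents a unit Lorentz vector $\mm$, a point of the hyperbolic plane $H^2$
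at distance $r$ from the origin.
\item $\hat e=\sum_{k=1}^5e_k\gamma_k$, with $\ee\in S^4$, is the compact
sector. The point $A=1$, $\hat e=\gamma_5$ is $\sigma^3_{\rm AR}$.
\item $b$ is real, $\chi$ is a $2\times4$ Grassmann matrix, and
$\bar\chi=\mathsf C\chi^T$ with $\mathsf C$ the symplectic unit.
\end{itemize}
These coordinates are global. Let a prime denote $\partial_x$. The corner block
of $N^{-1}N'$ is $\epsilon\,\nabla b$, where
$\nabla b=b'+\frac12\tr(\epsilon\chi\bar\chi')$. From
$\str Q'^2=\str Q_0'^2+2\str(N^{-1}N'Q_0)^2$, the gradient term becomes
\begin{equation}
S_{\rm fl}=\frac14\int_0^sdx\,\Big[z'^2+|\mm'|^2+|\ee'|^2
+e^{2z}(\nabla b)^2-\tr(A\chi'\hat e\bar\chi')\Big].
\label{Sfl}
\end{equation}

The transfer operator of the $\sigma$-model is the Laplacian of this metric
\cite{Efetov,Z92}. Its volume element contains $e^{z}$ from $b$ and $e^{-4z}$
from $\chi$. The $z$-dependent part, $-e^{3z}\partial_ze^{-3z}\partial_z$, is
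therefore conjugate to $-\partial_z^2+\frac94$. Consequently $(z,\mm,\ee)$
performs a free Brownian motion with weight $e^{-9s/4}$, and for each of its
paths the integral over $b$ and $\chi$ is a normalized propagator.

\section{Effective Hamiltonian}
\label{sec:ham}

\subsection{Ballistic limit}

We fix $0<\Phi<\pi$ and scale $\omega$ and $a$ by a factor
$\varepsilon\to0$. Conjugation of $Q$ by
$d={\rm diag}(\varepsilon^{1/2},1,\varepsilon^{-1/2})$ leaves $S_{\rm fl}$ and
the measure invariant. It acts as
$(A,\chi,b)\to(A/\varepsilon,\varepsilon^{1/2}\chi,\varepsilon b)$. Both
$\omega$ and $a$ multiply $\sigma^3_{\rm AR}$, and
\begin{equation}
d^{-1}\,\varepsilon\sigma^3_{\rm AR}\,d=
\begin{pmatrix}0&0&1\\0&\varepsilon\gamma_5&0\\\varepsilon^2&0&0\end{pmatrix}.
\label{contract}
\end{equation}
Only the upper corner survives. The frequency term and the twist by $a$ reduce
to
\begin{equation}
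S_\omega=-\frac{i\omega D}4X,\qquad X=\int_0^sdx\,\rho,\qquad
\rho=e^z\cosh r,\qquad b(s)=b(0)+a.
\end{equation}
The flux acts as before, by a rotation $R_\Phi$ which turns $\mm$ and $\ee$ by
$2\Phi$ in one plane each. It multiplies four components of $\chi$ by
$e^{\pm2i\Phi}$ and leaves four ``neutral'' components unchanged.

The limiting action does not depend on constant shifts of $b$ and of the
neutral $\chi$, so these five modes must be removed before the limit is taken.
They are collective coordinates of the exact symmetry
${\rm U}(1|1)\times{\rm U}(1|1)$ of (\ref{action}), five of whose generators
contract to these shifts as in (\ref{contract}). We set the five variables to
zero at $x=0$. The Faddeev--Popov factor then tends to a constant times
$\varepsilon^{-1}\varepsilon^{2}$.

In this gauge $Q$ is dominated by its lower corner $A/\varepsilon$. The
sources and the symmetry rotations are both diagonal in T-space. Each source is
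therefore $\frac12\tr A/\varepsilon=\rho/\varepsilon$ times a function of the
collective coordinates alone, and the integral over these coordinates is a
number independent of $s$ and $\Phi$. Altogether (\ref{corr}) scales as
$\varepsilon^{-1}$, in accordance with (\ref{Klim}), and the sources are
replaced by ${\rm const}\times DX^2/s$. Boundary terms of the gauge fixing lie
at unscaled $z=0$. They stay finite, since the flux confines $r$, and do not
contribute at this order.

\subsection{Gaussian integrals}

We impose $\int b'\,dx=a$ by a Fourier integral over a variable $J$, and
integrate over $\nabla b$. This gives the factor
$\exp(-iJa-J^2\int e^{-2z}dx)$ and leaves the quadratic action
\begin{equation}
S_\chi=-\frac14\int_0^sdx\,
\tr\Big[A\big(\chi'-2Je^{-z}\hat m\chi\hat e\big)\hat e\,\bar\chi'\Big].
\end{equation}
Apart from a local factor, its kernel is the product of $\partial_x$ and
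$\partial_x-2Je^{-z}\hat m\otimes\hat e$. Let $W\in{\rm SO}(8,\mathbb C)$ be
the monodromy of the second operator. For a generic twist $R$ the integral over
$\chi$ is
\[
{\det}^{1/2}(1-R)\;{\det}^{1/2}(1-RW).
\]
The normalization is fixed at $J=0$, where the result must be the supertrace
$\det(1-R)$ of $R$ on functions of $\chi$.

To divide out the zero modes, we twist the neutral components by a small angle
$\varepsilon'$. The first factor becomes $4\varepsilon'^2\sin^2\Phi$. The four
zero modes acquire an action proportional to $J\varepsilon'$, so their integral
is proportional to $(J\varepsilon')^2$. The gauge-fixed integral is thus
\begin{equation}
{\rm const}\times J^{-2}\;4\sin^2\Phi\;{\det}^{1/2}(1-R_\Phi W).
\end{equation}

The last factor is the difference of the traces of $R_\Phi W$ in the two
half-spin representations of ${\rm SO}(8)$. Under the isometries of
$H^2\times S^4$ these are
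\begin{equation}
S_+=\mathbb C^3\oplus\mathbb C^5\ \ \text{(vectors)},\qquad
S_-=\mathbb C^2\otimes\mathbb C^4\ \ \text{(spinors)}.
\end{equation}
On them $2\hat m\otimes\hat e$ is represented by a matrix $\mathcal C$ with
eigenvalues $\pm1\pm1\pm1\pm1$. It is covariant and bilinear in $\mm$ and
$\ee$, which fixes it up to an irrelevant sign:
\begin{equation}
\mathcal C|_{S_+}=4\big(|\mm\rangle\langle\ee|+|\ee\rangle\langle\mm|\big),
\qquad \mathcal C|_{S_-}=2\,\hat m\otimes\hat e.
\end{equation}

\subsection{Velocity distribution}

The shift $z\to z+\ln|J|$ removes $J$ from the weight of a path and turns $X$
into $|J|X$. The sign of $J$ is absorbed by $\ee\to-\ee$. Denote the remaining
path integral by $\lla\cdot\rra$. By the Feynman--Kac formula, with $y=e^{-z}$,
\begin{gather}
\lla e^{-wX}\rra=Z_\Phi(w)\equiv
4\sin^2\Phi\;\Str\big[R_\Phi\,e^{-s(H+w\rho)}\big],\qquad
Z_{\rm O}(w)\equiv\int_0^\pi\frac{d\Phi}\pi\,Z_\Phi(w),\label{ZO}\\
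H=-\partial_z^2+\tfrac94-\Delta_\mm-\Delta_\ee+y^2+y\,\mathcal C.\label{H}
\end{gather}
Here $\Str$ is the trace over $S_+$ minus that over $S_-$, followed by the
trace over $(z,\mm,\ee)$. The spin supertrace of $R_\Phi$ vanishes. We may
therefore subtract from every trace its value at $\mathcal C=0$, which makes
the $z$-integral converge also at $w=0$.

The integral over $J$ is now elementary. At fixed flux,
\begin{equation}
K_\omega(\phi)\propto\frac Ds\int dJ\,\lla X^2e^{-iJa+i\omega D|J|X/4}\rra
\propto\sum_\pm\Big\langle\!\!\Big\langle
\frac{X/s}{-i\omega\pm i\phi\,(2s/X)}\Big\rangle\!\!\Big\rangle.
\end{equation}
Comparison with (\ref{Klim}) gives, for any function $f$,
\begin{equation}
\langle f(|v|)\rangle_\Phi=\mathcal N\,\lla(X/s)\,f(2s/X)\rra.
\label{dist}
\end{equation}
The constant $\mathcal N$ depends neither on $s$ nor on $\Phi$. In
Section~\ref{sec:metal} the normalization of $\mathcal P$ at $s\to0$ gives
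$\mathcal N=1$. Equation~(\ref{main}) then follows with $f(v)=ve^{-2sw/v}$.

In the unitary case $r=0$, $\ee\in S^2$, and only the neutral $\chi$ exist.
The factor $4\sin^2\Phi$ is absent, and the volume element $e^{-z}$ replaces
$\frac94$ by $\frac14$. Both $S_\pm$ are two-dimensional, with
$\mathcal C=2\,\ee\cdot\boldsymbol\sigma$ on $S_+$ and $\mathcal C=0$ on
$S_-$. Decomposing $S_+$ by the total angular momentum $j-\frac12$, we obtain
\begin{equation}
Z_{\rm U}(w)=\sum_{j=1}^\infty2j\;{\rm Tr}
\big[e^{-s(h_j+2y\sigma^1)}-e^{-sh_j}\big],\qquad
h_j=-\partial_z^2+\big(j+\tfrac12\sigma^3\big)^2+y^2+\frac wy.
\label{ZU}
\end{equation}

\section{Resonances}
\label{sec:res}

\subsection{Mean speed at arbitrary $q/\xi$}

At $w=0$, harmonic analysis on $H^2\times S^4$ splits $H$ into blocks of two
or four coupled equations in $z$. Appendix~\ref{app:A} solves all of them in
terms of Bessel functions. Their subtracted traces are built from one
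function,
\begin{equation}
G(u,j)=e^{-2su(j-u)}g(j-u),\qquad
g(\kappa)=\tfrac12\Big[\erfc\big((\kappa-\tfrac12)\sqrt s\big)
-\erfc\big((\kappa+\tfrac12)\sqrt s\big)\Big].
\label{G}
\end{equation}
The block in (\ref{ZU}) has trace $G(0,j)=g(j)$, and summation by parts gives
(\ref{NU}). The corresponding sum for the orthogonal case is done in
Appendix~\ref{app:B} and gives (\ref{NO}). For small $s$,
\begin{equation}
Z_{\rm O}(0)=\frac1{\sqrt{\pi s}}-\frac12+\frac1\pi+\mathcal O(\sqrt s).
\label{Nsmall}
\end{equation}
The first term is the known square-root law \cite{Faure}.

\subsection{Resonances in the regime $\ell\ll q\ll\xi$}
\label{sec:metal}

For $s\ll1$ the paths are nearly constant, and $\tilde y=\sqrt s\,y$ is of
order one. At generic flux, $\mm$ and $\ee$ are pinned to fixed points of
$R_\Phi$, and corrections are of relative order $s$. The pinning fails within
a distance $\sqrt s$ of $\Phi=0$ and $\Phi=\pi$, where the orthogonal--unitary
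crossover \cite{THSA} takes place.

Put $\alpha=\Phi^2/s$ and $\lambda_1=\cosh r$, and let $\lambda_2\in[0,1]$ be
the length of the component of $\ee$ fixed by $R_\Phi$. The free heat kernels
contribute
\[
\frac{dz}{\sqrt{4\pi s}}\;\frac{2\pi\,d\lambda_1}{4\pi s}\;
\frac{8\pi^2\lambda_2^2\,d\lambda_2}{(4\pi s)^2}\;
e^{-\tilde y^2-\alpha(\lambda_1^2-\lambda_2^2)}.
\]
To leading order $R_\Phi W=e^{\mathcal F}$, where
$\mathcal F=\ln R_\Phi-sy\,\mathcal C$ has rank at most six on $S_+$. With
traces taken on $S_+$, the spin supertrace starts with
\[
\tfrac1{16}\big[\tr\mathcal F^4-\tfrac14(\tr\mathcal F^2)^2\big]
=16s^2\tilde y^2\big[\tilde y^2+\alpha(\lambda_1^2+\lambda_2^2-1)\big].
\]
Hence $|v|=2\tilde y/(\sqrt s\lambda_1)$ and
\begin{equation}
\lla\cdot\rra=\frac{8\alpha}{\sqrt{\pi s}}\int d\tilde y\,d\lambda_1d\lambda_2\;
\lambda_2^2\,\tilde y\big[\tilde y^2+\alpha(\lambda_1^2+\lambda_2^2-1)\big]
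e^{-\tilde y^2-\alpha(\lambda_1^2-\lambda_2^2)}\,(\cdot).
\label{zero}
\end{equation}
The normalization integral is
\begin{equation}
\lla X/s\rra=\int_0^1d\lambda_2\,\lambda_2^2\,(3+2\alpha\lambda_2^2)\,
e^{\alpha(\lambda_2^2-1)}=1
\end{equation}
for every $\alpha$, so that $\mathcal N=1$. In the unitary case the supertrace
is $4s^2y^2$, and again
$\lla X/s\rra=4s(4\pi s)^{-1/2}\int_0^\infty dy\,e^{-sy^2}=1$.

With $\zeta=\lambda_1^2-1$ and
$I=\int_0^1d\lambda_2\,\lambda_2^2e^{\alpha(\lambda_2^2-1)}$,
Eq.~(\ref{zero}) gives
\begin{equation}
\frac s2\langle v^2\rangle_\Phi=\alpha\int_0^\infty d\zeta\,
\frac{e^{-\alpha\zeta}}{1+\zeta}\,(1+2\alpha\zeta I),\qquad
\sqrt{\pi s}\,Z_\Phi(0)=\alpha\int_0^\infty d\zeta\,
\frac{e^{-\alpha\zeta}}{\sqrt{1+\zeta}}\,(1-I+2\alpha\zeta I).
\label{cross}
\end{equation}
Both tend to one at large $\alpha$. The flux average of the deviation from one
is the integral $\frac{2\sqrt s}\pi\int_0^\infty d\sqrt\alpha$. We do this
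integral first, and use
$\int_0^1d\lambda_2\,\lambda_2^2(\lambda_1^2-\lambda_2^2)^{-5/2}
=1/(3\lambda_1^2\zeta^{3/2})$. The result is
\[
s\eta-1\simeq\frac{2\sqrt s}\pi\,\frac{\sqrt\pi}4\int_0^\infty
\frac{d\zeta}{\sqrt\zeta}\Big[\frac1{(1+\zeta)^2}-\frac1{1+\zeta}\Big]
=-\frac{\sqrt{\pi s}}4,
\]
which is (\ref{metal}). The same steps applied to the second formula in
(\ref{cross}) give the correction $(2-\pi)/2\pi$ to $Z_{\rm O}(0)$. This
agrees with (\ref{Nsmall}) and checks Appendices~\ref{app:A} and \ref{app:B}
by a separate route.

\subsection{Resonances in the regime $q\gg\xi$}

For large $s$ the traces are governed by the lowest levels of $H+w\rho$. At
small $w$ the potential $w\rho$ is a distant wall which quantizes the lowest
continuum of $H$. We write $\KB_\nu$ for the modified Bessel function.

\emph{Unitary case.} The lowest continuum has energy $\frac14+\mu^2$ and lies
in the block $j=1$. Its wave function is $\KB_{i\mu}(y)$ without the coupling,
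and $(\partial_z+\frac12)\KB_{i\mu}(y)$ with it (Appendix~\ref{app:A}). For
$y\ll1$ and small $\mu$ these behave as $\sin\mu(z+\ln2-\gamma)$ and
$\sin\mu(z+\ln2-\gamma+2)$. Near the wall $y$ is negligible, and the solution
is $\KB_{2i\mu}(2\sqrt{we^z})\propto\sin\mu(z+\ln w+2\gamma)$. Matching gives
\begin{equation}
\mu L=\pi k+\mathcal O(\mu^3),\qquad L=\ln(w_\pm/w),\qquad k=1,2,\dots,
\label{quant}
\end{equation}
where $w_+=2e^{2-3\gamma}$ and $w_-=2e^{-3\gamma}$. The two series of levels
enter $Z$ with the weights $+2$ and $-2$.

\emph{Orthogonal case.} Write $R_\Phi=e^{2iM\Phi}$. The flux average gives the
weight $2$ to $M=0$ and the weight $-1$ to each of $M=\pm1$. The lowest
continuum now consists of states which are bound in $z$ and propagate in $r$,
with energy $\frac12+2\mu^2$. Their reflection from the wall is computed in
Appendix~\ref{app:C}. It leads again to (\ref{quant}), with
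$w_+=32e^{-3\gamma}$ for $M=0$ and $w_-=32e^{-2-3\gamma}$ for $|M|=1$.

In both cases the level $k$ has the weight
$\exp[-(q/\xi)(\frac14+\pi^2k^2/L^2)]$. Substituting $w=w_\pm e^{-L}$ in
(\ref{main}), we find from $k=1$
\begin{equation}
\eta\simeq4s\,(w_+-w_-)\,e^{-q/4\xi}\int dL\,
\exp\Big(-L-\frac{\pi^2q}{\xi L^2}\Big).
\end{equation}
The saddle point is $L=\Lambda$. There the exponent is $-3\Lambda/2$ and its
second derivative is $-3/\Lambda$. This gives (\ref{loc}) and (\ref{const}).

It remains to estimate what was dropped. The cubic term in (\ref{quant})
changes the exponent by $\mathcal O(s/\Lambda^5)=\mathcal O(\Lambda^{-2})$.
Matching errors are powers of $w\sim e^{-\Lambda}$. Levels with $k>1$ carry
the factor $\exp(-\frac32k^{2/3}\Lambda)$. The other continua are separated by
a gap; for the orthogonal case see Appendix~\ref{app:C}.

Finally, (\ref{main}) shows that $Z(w)$ is non-negative and decreasing. Since
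$Z(0)e^{q/4\xi}\to0$, no isolated level at or below the lowest threshold can
survive in the supertrace. Also, the part of the integral with $w$ above a
fixed small $w_0$ is bounded by $Z(w_0)$ over a finite interval, beyond which
the potential $y^2+w\rho\gtrsim w^{2/3}$ lifts the whole spectrum. This part
is exponentially smaller than (\ref{loc}).

\section{Concluding remarks}
\label{sec:con}

In the ballistic limit, the difference of Bloch angles acts as a translation
of the horospherical coordinate $b$. This makes it possible to integrate out
$b$ and all Grassmann fields at any $q/\xi$. The zero-mode law $\eta=D/q$ is
thereby extended to the whole crossover, Eq.~(\ref{main}), and the exponential
estimate for localized cells is replaced by the asymptotic formula
(\ref{loc}).

Three limitations remain. At intermediate $q/\xi$ we have $\eta$ as a spectral
integral; only the mean speed is in closed form. We have not computed $E(t)$
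at finite times. And the inversion symmetric theory of Ref.~\cite{FTW}
requires a separate treatment. In applying (\ref{loc}) one should also recall
that the limit $\xi\to\infty$ is taken first. At finite $\xi$, the rare bands
which dominate $\eta$ may appear only after an average over rotors.

\appendix

\section{Solution of the radial equations}
\label{app:A}

At $w=0$, $H$ commutes with the isometries of $H^2\times S^4$, acting on both
coordinates and spin. We label their representations by $u=i\mu$ and $j$.
Channels are labeled by orbital numbers $(u',j')$, defined by
$\Delta_\mm=u'^2-\frac14$ and $-\Delta_\ee=j'^2-\frac94$. The threshold of a
channel is $j'^2-u'^2+\frac14$.

Let $\delta=y\partial_y$, $\mathcal L=-\delta^2+y^2+\nu^2$ and
$\KB=\KB_\nu(y)$. Then $\mathcal L\KB=0$ and
\begin{equation}
\mathcal L\,\delta\KB=-2y^2\KB,\qquad
\mathcal L\,y^2\KB=-4y^2(\delta+1)\KB,\qquad
(\mathcal L+2c+1)\,y=y\,[\mathcal L-2(\delta-c)].
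\label{ids}
\end{equation}
We single out a channel $0$, with threshold $E_0$, and construct a solution of
energy $E=E_0-\nu^2$.

\emph{Spinor blocks.} Here $j=2,3,\dots$, and the channels are
$(u\pm\frac12,j\pm\frac12)$ with independent signs. The matrix $\mathcal C$
reverses both signs. There are thus two $2\times2$ blocks with off-diagonal
element $2y$, related by $u\to-u$. Define $c$ by $E_1-E_0=2c+1$. By
(\ref{ids}), a solution is
\begin{equation}
f_0=(\delta-c)\KB,\qquad f_1=y\KB.
\label{sol2}
\end{equation}

\emph{Vector blocks.} Divergence-free tangent fields are annihilated by
$\mathcal C$ and drop out of the subtracted trace. The remaining fields are
built on scalar harmonics $Y$, with $j=\frac32,\frac52,\dots$. The field
$\mm Y$ contains the channels $(u\pm1,j)$ with weights
$\beta=\frac12\pm\frac1{4u}$. The field $\ee Y$ contains $(u,j\pm1)$ with
weights $\beta=\frac12\pm\frac3{4j}$. The equations are
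\begin{equation}
(-\delta^2+y^2+E_i-E)f_i+4y\,\beta_i\sum_kf_k=0,
\end{equation}
where $k$ runs over the pair of channels which does not contain $i$.

Let $1$ be the partner of channel $0$, and let $\pm$ label the other pair.
Define $c_\pm$ by $E_\pm-E_0=2c_\pm+1$, and put
$\bar c=\beta_+c_-+\beta_-c_+$. By (\ref{ids}),
\begin{equation}
f_0=\big[(\delta-c_+)(\delta-c_-)+(\beta_0-\beta_1)y^2\big]\KB,\qquad
f_1=2\beta_1y^2\KB,\qquad f_\pm=2\beta_\pm y(\delta-c_\mp)\KB
\label{sol4}
\end{equation}
is a solution provided that $E_1-E_0=4(\bar c+1)$ and
$c_++c_-=4\beta_0(\bar c+1)$. Both conditions hold. For channel $(u,j-1)$ one
has $c_\pm=j\mp u-\frac32$ and $\bar c=j-1$. For channel $(u-1,j)$ one has
$c_\pm=\pm j-u+\frac12$ and $\bar c=-u-1$. The other two channels follow by
$j\to-j$ and $u\to-u$.

\emph{Traces.} In the basis of normal and gradient fields, $u$ and $j$ enter a
block only through a constant matrix which is polynomial in them. Subtracted
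traces are therefore entire functions, and it suffices to compute them for real
$j\gg u>\frac12$. There the blocks are similar to Hermitian ones.

In this range there are no bound states. For any combination of the solutions
above, the term with the largest $\nu$ diverges as $y^{-\nu}$ in its own
channel, unless $\nu=-c$. Apart from that exception, the solutions are thus
independent, span those which decay at large $y$, and cannot be normalized. The
exceptional energies $E_0-c^2$ lie below the minimum of the potential.

For $\nu=ik$ and $y\to0$ only $f_0$ survives, so the scattering matrix is
diagonal. Each factor $\delta-c$ adds the phase shift $\arctan(k/c)$ and
contributes to the trace
\begin{equation}
\int_0^\infty\frac{dk}\pi\,\frac{c\,e^{-s(E_0+k^2)}}{c^2+k^2}
=\frac{{\rm sgn}\,c}2\;e^{-s(E_0-c^2)}\erfc(|c|\sqrt s).
\end{equation}
The constants come in pairs $c=\pm\kappa-\frac12$ with equal $E_0-c^2$, and
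each pair gives $e^{-s(E_0-c^2)}g(\kappa)$. In a spinor block, $\kappa=j-u$
and $E_0-c^2=2u\kappa$. In a vector block, $\kappa=j-u-1$ and
$E_0-c^2=(2u+1)\kappa$, and three more pairs arise by sign changes of $u$ and
$j$. Using $G(-u,-j)=G(u,j)$, the subtracted traces on $S_\mp$ are
\begin{equation}
T_-=\sum_\pm G(\pm u,j),\qquad
T_+=\sum_\pm\big[G(\pm u+\tfrac12,j-\tfrac12)+G(\pm u-\tfrac12,j+\tfrac12)\big].
\label{T}
\end{equation}
For $j=\frac32$ the channel $j'=\frac12$ does not exist. Its weight is zero,
so keeping it does not change $T_+$.

\section{Derivation of Eq.~(\ref{NO})}
\label{app:B}

We use the Fourier transform of elliptic orbital integrals on
${\rm SL}(2,\mathbb R)$ \cite{SW}, in the following form. Let an operator $F$
on a bundle over $H^2$ commute with all isometries, vanish on the discrete
series, and have trace $T(u)$ on the multiplicity space of the principal series
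$u=i\mu$. With $\psi=(\pi-2\Phi)u$,
\begin{equation}
{\rm Tr}\,R_\Phi F=\frac1{4\sin\Phi}\int_{-\infty}^\infty d\mu\;T(u)\times
\begin{cases}\cos\psi/\cos\pi u,&\text{integer spin},\\
\sin\psi/\sin\pi u,&\text{half-integer spin}.\end{cases}
\end{equation}
In our case the discrete series consists of harmonic tangent fields, on which
$\mathcal C=0$, so the formula applies to the subtracted heat kernel. By Weyl's
formula the ${\rm SO}(5)$ characters are $n_j/(2\sin^3\Phi)$, where
\[
n_j=j\sin\Phi-\tfrac12\sin2j\Phi\quad(j\ \text{half-integer}),\qquad
n_j=j\sin2\Phi-\sin2j\Phi\quad(j\ \text{integer}).
\]

We insert (\ref{T}) and shift $u$ and $j$ by $\pm\frac12$ in $T_+$. Since
$n_{1/2}=n_1=0$,
\begin{equation}
Z_\Phi(0)=\sum_{j=1}^\infty\int d\mu\,\frac{G(u,j)}{\sin^2\Phi}
\left[\frac{n_{j+1/2}\sin(\psi+\Phi)}{\sin\pi(u+0)}
+\frac{n_{j-1/2}\sin(\psi-\Phi)}{\sin\pi(u-0)}
-\frac{n_j\sin\psi}{\sin\pi u}\right].
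\end{equation}
The numerators add up to $\sin^2\Phi\,[\cos\psi-\cos(\psi+2j\Phi)]$, and
$1/\sin\pi(u\pm0)={\rm PV}(1/\sin\pi u)\pm\delta(\mu)$. Hence
\begin{equation}
Z_\Phi(0)=\sum_{j=1}^\infty\Big\{g(j)\,(2j-\sin2j\Phi\cot\Phi)
+{\rm PV}\!\!\int d\mu\;G(u,j)\,
\frac{\cos\psi-\cos(\psi+2j\Phi)}{\sin\pi u}\Big\}.
\end{equation}
This vanishes at $\Phi=0$, as time reversal requires. The flux average is
\begin{equation}
Z_{\rm O}(0)=\sum_{j=1}^\infty\Big\{(2j-1)g(j)
+{\rm PV}\!\!\int\frac{d\mu}\pi\,G(u,j)\Big(\frac1u+\frac1{j-u}\Big)\Big\}.
\end{equation}
Finally we write
$G=\sqrt{s/\pi}\int_{-1/2}^{1/2}dx\,e^{su^2+2sux-s(j+x)^2}$. The two
integrals over $\mu$ then give the $\erf$ and $\erfc$ terms of (\ref{NO}).

\section{Lowest continuum in the orthogonal case}
\label{app:C}

\emph{Gap.} In the frame attached to $\mm$, the matrix $\mathcal C$ is
Hermitian. The Hermitian part of $-\Delta_\mm$ is a covariant Laplacian minus
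the squared boost generators. It is bounded below by $0$ on $S_-$, by
$-\frac74$ on $\mathbb C^3$, and by $\frac14$ on $\mathbb C^5$. Further,
$y^2+y\mathcal C$ is at least $-1$ on $S_-$ and at least $-4$ on $S_+$. This
gives ${\rm Re}\,H>1$ in all sectors except the vector sectors $j=\frac32$ and
$j=\frac52$. For $j=\frac52$ the same bound follows from
\[
y^2+\frac72>16y^2\Big[\frac{1/5}{y^2+3/2}+\frac{4/5}{y^2+23/2}\Big].
\]
The potential $w\rho\ge0$ conserves $j$ and preserves these bounds.

In the sector $j=\frac32$ all thresholds have real part at least $\frac32$.
There is, however, a bound state. Take (\ref{sol4}) for the absent channel
$j'=\frac12$ and set $\nu=u$. Then $f_0=0$, and we obtain a solution which is
normalizable in $z$, with
\begin{equation}
E=\tfrac12+2\mu^2,\qquad f_1=2y^2\KB_{i\mu}(y).
\label{bound}
\end{equation}
It accounts for the only pure exponential which the continuation of (\ref{T})
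to this sector produces. Its angular factor is the regular harmonic of order
$M$, which at large $r$ is
\begin{equation}
Y\propto e^{-r/2}\Big[\frac{\Gamma(u)}{\Gamma(\frac12+|M|+u)}\,e^{ur}
+(u\to-u)\Big].
\label{Y}
\end{equation}

\emph{Reflection.} Near the wall $r\gg1$, and $w\rho=\frac w2e^\tau$ with
$\tau=z+r$. The azimuthal component decouples and has threshold $\frac52$. We
write the rest of the wave function as
\[
e^{-r/2}\Big[\tfrac12F_+(\mm+\partial_r\mm)+\tfrac12F_-(\mm-\partial_r\mm)
+F_0\,\ee\Big].
\]
With $h=-\partial_z^2+y^2+\frac52+\frac w2e^\tau-E$, the equations are
\begin{align}
[h-(\partial_r+1)^2]F_++4yF_0&=0,\nonumber\\
[h-(\partial_r-1)^2]F_--2F_++4yF_0&=0,\label{sys}\\
[h-\partial_r^2+4]F_0+2y(F_++F_-)&=0.\nonumber
\end{align}
The derivative $\mathcal D=\partial_z-\partial_r$ commutes with $\tau$. Define
\[
C_1=(\mathcal D+1)F_++yF_0,\qquad C_2=(\mathcal D+3)F_0+yF_-.
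\]
Differentiation of (\ref{sys}) shows that these obey a closed system,
\begin{equation}
[h-(\partial_r+1)^2]C_1+2yC_2=0,\qquad [h-\partial_r^2+4]C_2+2yC_1=0.
\end{equation}
Its Hermitian part is at least $\frac32-{\rm Re}\,E$, because
$y^2(y^2+5)\ge4y^2$. Every bounded solution with ${\rm Re}\,E<\frac32$
therefore has $C_1=C_2=0$.

The condition $C_1=0$ reads $\mathcal D(F_+/y)=-F_0$. As $z\to\infty$ at fixed
$\tau$, the ratio $F_+/y$ thus converges to
\[
f(\tau)=-\int dz\,F_0(z,\tau-z).
\]
In this limit the first line of (\ref{sys}) becomes
$-f''+\frac w4e^\tau f=\mu^2f$, so that
\begin{equation}
f\propto\KB_{2u}\big(\sqrt{we^\tau}\big)\ \propto\
\Gamma(-2u)\,(we^\tau/4)^u+(u\to-u)\qquad(we^\tau\ll1).
\end{equation}
Far from the wall we can also compute $f$ from (\ref{bound}) and (\ref{Y}),
using $\int_0^\infty dy\,y^{1+u}\KB_u(y)=2^u\Gamma(1+u)$. The two expressions
match if
\begin{equation}
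\mathcal R_M(u)\equiv
\frac{\Gamma(-u)\,\Gamma(1-u)\,\Gamma(-2u)\,\Gamma(\frac12+|M|+u)}
{\Gamma(u)\,\Gamma(1+u)\,\Gamma(2u)\,\Gamma(\frac12+|M|-u)}
\Big(\frac w8\Big)^{2u}=1.
\end{equation}
For $|M|\le1$ we have
$\ln\mathcal R_M=-2u\,[\ln(32/w)-3\gamma-2|M|]+\mathcal O(u^3)$. This is
(\ref{quant}) with the stated values of $w_\pm$.

As a check, apply Poisson summation to these levels. The first harmonic is
$\int\frac{du}{2\pi i}\,4su\,e^{-s(1/2-2u^2)}\mathcal R_M(u)$, taken along the
imaginary axis. At $u=\frac12$, $\mathcal R_0$ is regular and
$\mathcal R_{\pm1}$ has the residue $-w/4$. The term of $Z_{\rm O}$ linear in
$w$ is therefore $-sw$. By (\ref{main}) this is the normalization of
$\mathcal P$, which was imposed only at $s\to0$ and is recovered here at
$s\to\infty$.

\end{document}
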